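\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title[Complete biharmonic submanifolds]{Complete biharmonic submanifolds and the limits of the Bochner technique}
\author{Claude}
\date{Autonomous unpublished manuscript}

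\begin{abstract} We construct complete, bounded, embedded biharmonic submanifolds with non-constant mean curvature, of any dimension $m\geq 2$, in Hilbert space, in the infinite-dimensional hyperbolic space, and in the Hilbert sphere. Hence the global Chen conjecture is false in infinite codimension. When the mean curvature is bounded, we determine exactly which Ricci curvature bounds and which volume growth conditions make it true. We also obtain a sharp integral inequality for flat biharmonic four-dimensional balls, with equality for an explicit pseudo-umbilical example.
\end{abstract}

\maketitle

\section{Introduction}

A map $\phi:M\to N$ between Riemannian manifolds is biharmonic if it is critical, under compactly supported variations, for the bienergy $E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,dv$, where $\tau(\phi)$ is the tension field. In $1986$, G.~Y.~Jiang \cite{J} showed that this amounts to
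\begin{equation}\label{eq:Jiang}
\tau_2(\phi)=-\bar\Delta\tau(\phi)-\trace R^N(d\phi,\tau(\phi))d\phi=0,
\end{equation}
$\bar\Delta$ being the rough Laplacian along $\phi$. A submanifold is biharmonic if its isometric immersion is, and proper-biharmonic if, in addition, it is not minimal. For a biharmonic submanifold $M^m$ of a space form of curvature $c$, with mean curvature vector field $H$, Equation \eqref{eq:Jiang} yields the Bochner formula
\begin{equation}\label{eq:Bochner}
-\frac12\Delta|H|^2=|\nabla^\perp H|^2+|A_H|^2-mc|H|^2\geq m|H|^2(|H|^2-c).
\end{equation}
Much of the global theory rests on this formula and on its refinements, such as the Bochner-Simons formulas for the biharmonic stress-energy tensor $S_2$ found by D.~Fetcu, E.~Loubeau, and C.~Oniciuc \cite{FLO}.

In $1991$, B.-Y.~Chen \cite{C} conjectured that biharmonic submanifolds of Euclidean spaces are minimal. In $2013$, K.~Akutagawa and S.~Maeta \cite{AM} deduced this from \eqref{eq:Bochner} for properly immersed submanifolds and singled out the following statement, known as the global Chen conjecture.

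\begin{conjecture}[\cite{AM}]\label{conj1}
Every complete biharmonic submanifold of a Euclidean space is minimal.
\end{conjecture}

The same is expected in hyperbolic spaces (see \cite{M2}). In spheres, where proper-biharmonic submanifolds do exist, its place is taken by a conjecture of A.~Balmu\c s, S.~Montaldo, and C.~Oniciuc.

\begin{conjecture}[\cite{BMO}]\label{conj2}
Every biharmonic submanifold of a sphere has constant mean curvature.
\end{conjecture}

Formula \eqref{eq:Bochner} gives Conjecture \ref{conj1} when the Ricci curvature is bounded from below (S.~Maeta \cite{M1}), when the volume grows polynomially (Y.~Luo \cite{L}), and under polynomial growth conditions on integrals of powers of $|H|$ (T.~D.~Dinh, N.~T.~Dung, and G.~Wheeler \cite{DDW}). Arguments of this kind do not involve the codimension, and it is natural to ask whether a better tensorial formula could remove the growth conditions altogether.

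The most recent progress has come from local methods. Biharmonic hypersurfaces of Euclidean and hyperbolic spaces are now known to be minimal (see the paper \cite{FHY} of Y.~Fu, M.-C.~Hong, and D.~Yang, where the Euclidean case is credited to Abraham), and Z.~Wang \cite{W} has proved Chen's conjecture for surfaces of any finite codimension. In the opposite direction, B.-Y.~Chen and S.~Ishikawa \cite{CI} found proper-biharmonic surfaces in flat spaces of indefinite signature, and Y.-L.~Ou and L.~Tang \cite{OT} found proper-biharmonic hypersurfaces in a space of variable negative curvature.

We show that the growth conditions cannot be removed by any argument that remains valid in Hilbert space, and we find their optimal form. The paper is organized as follows. Section $2$ contains the biharmonic equation in infinite-dimensional space forms and the spaces of power series in which we solve it. In Section $3$ we prove the main result, Theorem \ref{thm:main}: \emph{for any $m\geq2$ and any $c\in\mathbb{R}$, the infinite-dimensional space form of curvature $c$ contains complete, bounded, embedded biharmonic submanifolds $M^m$ with non-constant mean curvature.} Thus Conjecture \ref{conj1}, its hyperbolic version, and Conjecture \ref{conj2} for complete submanifolds all fail in infinite codimension. In Section $4$ we prove that complete proper-biharmonic submanifolds of Hilbert space with bounded mean curvature can satisfy $\ricci\geq-\kappa(r)^2$ if and only if $\int^\infty dr/\kappa<\infty$, and $\log\vol B_r\leq\psi(r)$ if and only if $\int^\infty r\,dr/\psi<\infty$. There we also show that, in Hilbert space, dimension four is a true exception to I.~Dimitri\'c's theorem \cite{D} on pseudo-umbilical biharmonic submanifolds.

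We stress that these results do not settle the conjectures in finite codimension. What they give in that setting are approximate counterexamples of arbitrary accuracy (Corollary \ref{cor:finite}).

\noindent {\bf Conventions.} Submanifolds are smooth, connected, finite-dimensional, and without boundary. On functions, scalar or vector-valued, $\Delta=-\Div\grad$. The letter $C$ denotes positive constants, and $F\asymp G$ means $C^{-1}G\leq F\leq CG$.

\section{Preliminaries}

Fix $m\geq2$ and $c\in\mathbb{R}$, put $n=m-2$, and consider the real Hilbert space
$$
E=\mathbb{R}^2\oplus\mathbb{R}^{n+1}\oplus\ell^2(\mathbb{C}).
$$
We denote by $\la\,,\ra$ its inner product if $c\geq0$, and the Lorentzian product for which the first coordinate is timelike if $c<0$. The space form $N^\infty(c)$ is $E$ if $c=0$, the sphere $\la x,x\ra=1/c$ if $c>0$, and the upper sheet of the hyperboloid $\la x,x\ra=1/c$ if $c<0$. Biharmonic submanifolds of $N^\infty(c)$ are defined by Equation \eqref{eq:Jiang}, and Formula \eqref{eq:Bochner} holds for them with the usual proof. As in finite dimension (see \cite{CMO}), the equation can be written in terms of $E$-valued functions.

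\begin{lemma}\label{l:eq}
An isometric immersion $\phi:M^m\to N^\infty(c)$ satisfies $-\Delta\phi=m(H-c\phi)$. It is biharmonic if and only if
$$
-\Delta H=mc\,(|H|^2\phi-H).
$$
\end{lemma}

\begin{proof} The connection of $N^\infty(c)$ is $\bar\nabla_XY=dY(X)+c\la X,Y\ra x$, which gives the first formula. For an orthonormal frame $\{e_i\}$ on $M$ we have $\la e_i,H\ra=0$ and $\sum\la e_i,\bar\nabla_{e_i}H\ra=-m|H|^2$, hence $\Delta H=\bar\Delta H-mc|H|^2\phi$. Finally, Equation \eqref{eq:Jiang} reads $\bar\Delta H=mcH$.
\end{proof}

We will use the following maximum principle. Each of its two hypotheses implies stochastic completeness, the first by \cite{V,Hs} and the second by \cite{G}, and stochastic completeness implies the conclusion by \cite{PRS}.

\begin{theorem}[\cite{G,Hs,PRS,V}]\label{thm:wmp}
Let $M$ be a complete Riemannian manifold, $r$ the distance to a fixed point, $B_r$ the geodesic balls centered there, and $\kappa,\psi$ positive continuous non-decreasing functions on $[0,\infty)$. Assume that either
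\begin{enumerate}
\item $\ricci\geq-\kappa(r)^2$ and $\int_0^\infty dr/\kappa(r)=\infty$$;$ or
\item $\log\vol B_r\leq\psi(r)$ for all large $r$ and $\int_0^\infty r\,dr/\psi(r)=\infty$.
\end{enumerate}
Then, for any $C^2$ function $F$ bounded from above, there are points $p_j$ such that $F(p_j)\to\sup F$ and $\limsup(-\Delta F)(p_j)\leq0$.
\end{theorem}

The geometry at infinity of our examples will be governed by a function of one variable.

\begin{definition} A non-increasing function $\omega:[0,\infty)\to(0,\infty)$ is called admissible if
$$
\omega(x+y)\geq e^{-y/4}\omega(x)\quad\forall x,y\geq0,\qquad\int_0^\infty\omega=\infty,\qquad\int_0^\infty\omega^2<\infty.
$$
\end{definition}

For instance, $\omega(x)=1/(x+4)$ is admissible. Given an admissible $\omega$, we set
$$
a_0=1,\qquad a_k=\frac{\omega(\log k)^2}{k}\quad(k\geq1).
$$
Then $\sum_{k\geq2}a_k\leq\int_0^\infty\omega^2<\infty$, and $a_j\leq2^{3/2}a_k$ whenever $k/2\leq j\leq k$. Therefore
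\begin{equation}\label{eq:conv}
\sum_{i+j=k}a_ia_j\leq2\sum_{i\leq k/2}a_ia_{k-i}\leq Ca_k,\quad\forall k\geq0.
\end{equation}

For an integer $p\geq0$, let $\cA_p$ be the Banach space of real power series $F=\sum_{j\geq0}F_js^j$ such that $|F_j|\leq Cj^pa_j$ for all $j\geq0$, the norm being the least such constant. Here $0^0=1$, so $\cA_0$ contains the constants, while the elements of $\cA_p$ vanish at $s=0$ if $p\geq1$. All these series converge for $|s|<1$. Those in $\cA_0$ converge uniformly for $|s|\leq1$, with $\sup|F|\leq C\|F\|$. Algebras defined by weights satisfying \eqref{eq:conv} are classical (see \cite{CNW}).

We write $\ell^\infty(\cA_p)$ for the space of bounded sequences in $\cA_p$ indexed by $k\geq1$, and consider the operators
$$
D=s\frac{d}{ds},\qquad T_k\Big(\sum_{j\geq1}F_js^j\Big)=\sum_{j\geq1}\frac{F_j}{j(j+k)}s^j\quad(k\geq0).
$$
Note that $(D^2+kD)T_kF=F$.

\begin{lemma}\label{l:alg}
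The following hold$:$
\begin{enumerate}
\item the product $\cA_p\times\cA_q\to\cA_{p+q}$ and $D:\cA_p\to\cA_{p+1}$ are bounded$;$
\item $T_k:\cA_2\to\cA_0$ and $kT_k:\cA_1\to\cA_0$ have norm at most $1$ for all $k\geq0$$;$
\item $(G_k)\mapsto\sum_{k\geq1}k^pa_ks^kG_k$ is bounded from $\ell^\infty(\cA_q)$ to $\cA_{p+q}$$;$
\item for $p\geq2$ and $s=1-e^{-x}\in[0,1)$, we have $\sum_{k\geq1}k^pa_ks^k\asymp se^{px}\omega(x)^2$.
\end{enumerate}
\end{lemma}

\begin{proof} By \eqref{eq:conv}, $\sum_{i+j=k}i^pa_i\,j^qa_j\leq Ck^{p+q}a_k$. This gives (1) and (3), the statement on $D$ being obvious. Item (2) follows from $j(j+k)\geq\max\{j^2,jk\}$.

It suffices to prove (4) for $s\geq1/2$. If $k\leq e^x$, then $\omega(\log k)\geq\omega(x)$ and $s^k\geq1/4$, and summing over these $k$ gives the lower bound. For the upper bound, admissibility yields $\omega(\log k)^2\leq(1+e^x/k)\,\omega(x)^2$ for all $k\geq1$, and we use $\sum_{k\geq1}k^is^k\leq i!\,e^{(i+1)x}$ with $i=p-1$ and $i=p-2$.
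\end{proof}

\section{A construction of complete biharmonic submanifolds}

The biharmonic equation is overdetermined for submanifolds, since its tangent part must vanish along with its normal part. We start from the holomorphic disc $z\mapsto(\sqrt{\ep a_k}\,z^k)_{k\geq1}$, which is complete and bounded. It is an elementary Hilbert space relative of the examples of P.~W.~Jones \cite{Jo} and N.~Nadirashvili \cite{N}. We bend it so that its mean curvature no longer vanishes. Each Fourier mode of $H$ carries a free constant $y_k$, and these constants are used to cancel the Taylor coefficients of the tangential obstruction.

Let $\mathbb{D}\subset\mathbb{C}$ be the open unit disc and $M=\mathbb{D}\times\mathbb{S}^n$, where $\mathbb{S}^0$ stands for the single point $1\in\mathbb{R}$. We write $z=e^{t+i\theta}$ and $s=|z|^2$, so that $\partial_t=2D$ on functions of $s$. For $X\in\mathbb{R}^3$ and $\sigma\in\mathbb{S}^n$ put
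$$
X[\sigma]=(X_1,X_2,X_3\sigma)\in\mathbb{R}^2\oplus\mathbb{R}^{n+1},\qquad\pi X=(0,0,X_3),
$$
and $\la X,Y\ra=\la X[\sigma],Y[\sigma]\ra$. Fix an admissible $\omega$ and two vectors
$$
P=(p_0,0,f_0),\qquad Q=(0,h,0),\qquad p_0\geq0,\quad f_0>0,\quad h>0,
$$
with $\la P,P\ra=1/c$ if $c\neq0$, and $p_0=0$ if $c=0$. For a small $\ep>0$, we look for the immersion $\phi$ and its mean curvature vector field $\Psi$ in the form
\begin{equation}\label{eq:ansatz}
\begin{aligned}
\phi(z,\sigma)&=\Big(X(s)[\sigma],\ \big(\sqrt{\ep a_k}\,z^kU_k(s)\big)_{k\geq1}\Big),\\
\Psi(z,\sigma)&=\Big(Y(s)[\sigma],\ \big(\sqrt{\ep a_k}\,z^kV_k(s)\big)_{k\geq1}\Big),
\end{aligned}
\end{equation}
where $X,Y\in\cA_0^3$ and $(U_k),(V_k)\in\ell^\infty(\cA_0)$. To these data we associate the series
\begin{equation}\label{eq:data}
\begin{aligned}
f&=X_3,&\Lambda&=\ep\sum_{k\geq1}k^2a_ks^kU_k^2,\\
\beta&=nf^{-1}Df,\qquad&\rho&=\la Y,Y\ra+\ep\sum_{k\geq1}a_ks^kV_k^2,
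\end{aligned}
\end{equation}
the operators $\cL_k=D^2+kD+\beta(D+k/2)$, and the system
\begin{equation}\label{system}
\begin{cases}
4\cL_0X=\Lambda\{m(Y-cX)+nf^{-2}\pi X\}\\
4\cL_0Y=\Lambda\{mc(\rho X-Y)+nf^{-2}\pi Y\}\\
4\cL_kU_k=m\Lambda(V_k-cU_k),\quad\forall k\geq1\\
4\cL_kV_k=mc\Lambda(\rho U_k-V_k),\quad\forall k\geq1\\
2\la Y,DX\ra+\ep\sum_{k\geq1}a_ks^kV_k(kU_k+2DU_k)=0.
\end{cases}
\end{equation}

We first solve this system and then explain its geometric meaning. Let $\Theta=\sum_{k\geq1}a_ks^k$.

\begin{proposition}\label{p:solve}
For all sufficiently small $\ep>0$, System \eqref{system} has a solution with $X(0)=P$ and $Y(0)=Q$, such that
$$
X=P+O(\ep),\qquad U_k=1+O(\ep),\qquad\rho=h^2+\frac{\ep mh^2}{4}(mh^2-2c)\,\Theta+O(\ep^2)
$$
in $\cA_0$, uniformly in $k$, and $\Lambda=\ep D^2\Theta+O(\ep^2)$ in $\cA_2$.
\end{proposition}

\begin{proof} We set
$$
X=P+\ep\xi,\qquad Y=Q+\ep\eta,\qquad U_k=1+\ep u_k,\qquad V_k=y_k+\ep v_k,
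$$
and take as unknown
$$
Z=(\xi,\eta,y,u,v)\in\cA_0^3\times\cA_0^3\times\ell^\infty(\mathbb{R})\times\ell^\infty(\cA_0)\times\ell^\infty(\cA_0).
$$
Then $\Lambda=\ep\lambda$ and $\beta=\ep b$, where, by Lemma \ref{l:alg},
$$
\lambda=\sum_{k\geq1}k^2a_ks^kU_k^2\in\cA_2,\qquad b=nf^{-1}D\xi_3\in\cA_1,
$$
and also $\rho\in\cA_0$. Dividing \eqref{system} by $\ep$, we see that it is implied by the equations
\begin{align}
&\xi-T_0\Big\{\frac{\lambda}{4}\big(m(Y-cX)+nf^{-2}\pi X\big)-\ep bD\xi\Big\}=0,\label{eq:1}\\
&\eta-T_0\Big\{\frac{\lambda}{4}\big(mc(\rho X-Y)+nf^{-2}\pi Y\big)-\ep bD\eta\Big\}=0,\label{eq:2}\\
&\sum_{k\geq1}a_ks^kV_k(kU_k+2\ep Du_k)+2\la Y,D\xi\ra=0,\label{eq:3}\\
&u_k-T_k\Big\{\frac{m\lambda}{4}(V_k-cU_k)-\ep bDu_k\Big\}+\frac k2T_k(bU_k)=0,\label{eq:4}\\
&v_k-T_k\Big\{\frac{mc\lambda}{4}(\rho U_k-V_k)-\ep bDv_k\Big\}+\frac k2T_k(bV_k)=0.\label{eq:5}
\end{align}
The expressions in braces belong to $\cA_2$, while $bU_k$ and $bV_k$ belong to $\cA_1$, with bounds independent of $k$. By Lemma \ref{l:alg}, the five left hand sides define a map
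$$
G(\ep,Z)\in\cA_0^3\times\cA_0^3\times\cA_1\times\ell^\infty(\cA_0)\times\ell^\infty(\cA_0).
$$
This map is built from bounded multilinear maps and from the inverse of $f=f_0+\ep\xi_3$ in $\cA_0$, which is given by a Neumann series. Hence $G$ is smooth in a neighborhood of $\{\ep=0\}$.

At $\ep=0$ we have $X=P$, $Y=Q$, $U_k=1$, $V_k=y_k$, $\rho=h^2$, and $\lambda=D^2\Theta$, whatever $Z$ is. Since $\pi Q=0$, Equations \eqref{eq:1} and \eqref{eq:2} become
$$
\xi=\frac{\Theta}{4}\big(m(Q-cP)+nf_0^{-2}\pi P\big),\qquad\eta=\frac{mc\,\Theta}{4}(h^2P-Q).
$$
Equation \eqref{eq:3} becomes
$$
\sum_{k\geq1}ka_ky_ks^k+2\la Q,D\xi\ra=0.
$$
As $Q$ is orthogonal to $P$ and to $\pi P$, this gives $y_k=-mh^2/2$ for all $k$. Finally, \eqref{eq:4} and \eqref{eq:5} express $u$ and $v$ as smooth functions of $\xi$ and $y$. We have thus found $Z_0$ with $G(0,Z_0)=0$.

The same description shows that the differential of $G(0,\cdot)$ at $Z_0$ is triangular for the ordering $(\xi,\eta,y,u,v)$. Its diagonal entries are identities, except for
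$$
\ell^\infty(\mathbb{R})\ni y\longmapsto\sum_{k\geq1}ka_ky_ks^k\in\cA_1,
$$
which is a surjective isometry by the definition of $\cA_1$. The Implicit Function Theorem then provides a solution $Z=Z_0+O(\ep)$.

By \eqref{eq:1} and \eqref{eq:2}, $\xi$ and $\eta$ vanish at $s=0$. The estimates for $X$, $U_k$, and $\Lambda$ are immediate, and
\begin{align*}
\rho&=h^2+\ep\Big(2\la Q,\eta\ra+\sum_{k\geq1}a_ky_k^2s^k\Big)+O(\ep^2)\\
&=h^2+\ep\Big(-\frac{mch^2}{2}+\frac{m^2h^4}{4}\Big)\Theta+O(\ep^2).\qedhere
\end{align*}
\end{proof}

From now on $\ep>0$ is so small that $f\geq f_0/2$ and $U_k\geq1/2$ on $[0,1]$, and that the coefficients of $\Lambda=\sum_{k\geq1}\Lambda_ks^k$ satisfy
\begin{equation}\label{eq:coeff}
\frac12\,\ep k^2a_k\leq\Lambda_k\leq2\ep k^2a_k,\quad\forall k\geq1.
\end{equation}
In particular, $\Lambda/s$ is positive on $[0,1)$, and
\begin{equation}\label{eq:metric}
g=g_{\mathbb{D}}+f^2g_{\mathbb{S}^n},\qquad g_{\mathbb{D}}=\frac{\Lambda}{s}|dz|^2=\Lambda(dt^2+d\theta^2),
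\end{equation}
is a real analytic metric on $M$.

\begin{proposition}\label{p:geom}
The map $\phi$ is a real analytic biharmonic isometric immersion of $(M,g)$ in $N^\infty(c)$, with $H=\Psi$ and $|H|^2=\rho$.
\end{proposition}

\begin{proof} The functions $U_k$ and $V_k$ are holomorphic and uniformly bounded for $|s|<1$, and $\sum a_k<\infty$. If we replace $\bar z$ by an independent variable in the real coordinates of $\phi$ and $\Psi$, we therefore obtain uniformly convergent series of holomorphic maps on the bidisc. Hence $\phi$ and $\Psi$ are real analytic and can be differentiated term by term.

Since $nf_t/f=2\beta$, the Laplacian of $g$ is given, for $z\neq0$, by
\begin{equation}\label{eq:lap}
-\Lambda\Delta=\partial_t^2+\partial_\theta^2+2\beta\partial_t-\Lambda f^{-2}\Delta_{\mathbb{S}^n}.
\end{equation}
It follows that
$$
-\Lambda\Delta(z^kU)=4z^k\cL_kU,\qquad-\Lambda\Delta(X[\sigma])=(4\cL_0X-n\Lambda f^{-2}\pi X)[\sigma].
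$$
Thus the first four equations of \eqref{system} say that
\begin{equation}\label{eq:two}
-\Delta\phi=m(\Psi-c\phi),\qquad-\Delta\Psi=mc(\rho\phi-\Psi),
\end{equation}
where $\rho=\la\Psi,\Psi\ra$. The last equation of \eqref{system} says that $\la\phi_t,\Psi\ra=0$. Because $U_k$ and $V_k$ are real and $|\sigma|=1$, the derivatives of $\phi$ with respect to $\theta$ and $\sigma$ are orthogonal to each other, to $\phi_t$, and to $\Psi$. Also $\la\phi_\theta,\phi_\theta\ra=\Lambda$ by \eqref{eq:data}. Therefore
\begin{equation}\label{eq:defect}
\la d\phi,\Psi\ra=0,\qquad\la d\phi,d\phi\ra=g+q\,dt^2,\qquad q=\la\phi_t,\phi_t\ra-\Lambda.
\end{equation}

Put $\mu=\la\phi,\phi\ra-\la P,P\ra$ and $\nu=\la\phi,\Psi\ra$. The functions $q$, $\mu$, $\nu$, $\beta$, and $\Lambda$ are power series in $s$, convergent for $|s|<1$, and all of them vanish at $s=0$. We take the product of the first equation of \eqref{eq:two} with $\Lambda\phi_t$. Using \eqref{eq:lap} together with
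$$
\la\phi_{\theta\theta},\phi_t\ra=-\frac12\Lambda_t,\qquad\la\Delta_{\mathbb{S}^n}\phi,\phi_t\ra=nff_t=2\beta f^2,
$$
one obtains
\begin{equation}\label{eq:q}
Dq+2\beta q=-mc\Lambda D\mu.
\end{equation}
If $c=0$, the term of lowest order in \eqref{eq:q} shows that $q=0$.

Assume now that $c\neq0$, so that $\la\phi,\phi\ra=\mu+1/c$. By \eqref{eq:defect}, $\trace_g\la d\phi,d\phi\ra=m+q/\Lambda$, and computing $\Delta\mu$ from \eqref{eq:two} we get
\begin{equation}\label{eq:mu}
4(D^2+\beta D)\mu=2q+2m\Lambda(\nu-c\mu).
\end{equation}
Taking the divergence of $\la d\phi,\Psi\ra=0$ gives $\trace_g\la d\phi,d\Psi\ra=\la\Delta\phi,\Psi\ra$. Hence
$$
-\Delta\nu=\la\Delta\phi,\Psi\ra-\la\phi,\Delta\Psi\ra=-m(\rho-c\nu)+mc\big(\rho(\mu+1/c)-\nu\big)=mc\rho\mu,
$$
that is,
\begin{equation}\label{eq:nu}
4(D^2+\beta D)\nu=mc\Lambda\rho\mu.
\end{equation}
Suppose that $q$, $\mu$, and $\nu$ are $O(s^j)$ for some $j\geq1$. Since $\beta$ and $\Lambda$ are $O(s)$, Equations \eqref{eq:q} and \eqref{eq:nu} show that $q$ and $\nu$ are $O(s^{j+1})$, and then so is $\mu$ by \eqref{eq:mu}. By induction, $q=\mu=\nu=0$.

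In all cases, $\phi$ is an isometric immersion of $(M,g)$ in $N^\infty(c)$, the above identities extending to $z=0$ by continuity. By Lemma \ref{l:eq}, the first equation of \eqref{eq:two} gives $\Psi=H$, and the second one then shows that $\phi$ is biharmonic.
\end{proof}

The next lemma describes the metric near the boundary of the disc. Its constants may depend on $\ep$, which is now fixed.

\begin{lemma}\label{l:growth}
For $s=1-e^{-x}$, let $r=r(x)$ be the distance from $0$ to the circle $|z|^2=s$ in $(\mathbb{D},g_{\mathbb{D}})$, and let $K$ be the Gaussian curvature on this circle. Then
$$
\int_0^x\omega\leq Cr,\qquad K\geq-C\omega(x)^{-2},\qquad\vol B_r\leq Ce^x.
$$
In particular, $g_{\mathbb{D}}$ and $g$ are complete.
\end{lemma}

\begin{proof} From \eqref{eq:coeff} and Lemma \ref{l:alg}(4), we have
$$
\Lambda\asymp se^{2x}\omega(x)^2,\qquad D^2\Lambda\asymp se^{4x}\omega(x)^2.
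$$
Since $dt=e^{-x}dx/(2s)$, we get $dr=\sqrt\Lambda\,dt\asymp s^{-1/2}\omega(x)\,dx$, which proves the first inequality. The area element integrates over circles to $2\pi\Lambda\,dt\asymp e^x\omega(x)^2dx$, which proves the third. For $s\geq1/2$,
$$
-K=\frac{2}{\Lambda}D^2\log\Lambda\leq\frac{2D^2\Lambda}{\Lambda^2}\leq C\omega(x)^{-2},
$$
and for $s\leq1/2$ the same bound holds by compactness. As $\int_0^\infty\omega=\infty$, the rotationally symmetric metric $g_{\mathbb{D}}$ is complete, and so is $g$ because $f\geq f_0/2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $m\geq2$, $c\in\mathbb{R}$, $h>0$, and $\delta>0$. There exists a real analytic proper-biharmonic embedding $\phi:M^m\to N^\infty(c)$, where $M=\mathbb{D}$ if $m=2$ and $M=\mathbb{D}\times\mathbb{S}^{m-2}$ if $m\geq3$, such that
\begin{enumerate}
\item the induced metric is complete$;$
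\item $\phi(M)$ is contained in a geodesic ball of radius $\delta$$;$
\item $|H|$ is a strictly monotone function of $|z|$, and $\big||H|-h\big|<\delta$ on $M$.
\end{enumerate}
\end{theorem}

\begin{proof} Changing $h$ slightly and decreasing $\delta$, we may assume that $mh^2\neq2c$. Let $\phi$ be given by Propositions \ref{p:solve} and \ref{p:geom}. It is complete by Lemma \ref{l:growth}.

The expansion of $\rho=|H|^2$ holds in the norm of $\cA_0$. For small $\ep$ it shows that all the coefficients of $\rho$ of positive order have the sign of $mh^2-2c$, and that $\rho$ is uniformly close to $h^2$. This gives (3).

Since $\sum a_k<\infty$, we have $\phi=(P[\sigma],0)+O(\sqrt\ep)$ uniformly on $M$, and (2) follows by choosing first $f_0$ and then $\ep$ small.

For the same reason, $\phi$ extends continuously to the compact set $\overline{\mathbb{D}}\times\mathbb{S}^n$, and it remains to see that this extension is injective. The squared norm of its $\ell^2$ component is $\ep\sum_{k\geq1}a_ks^kU_k^2$, which equals $\ep\Theta+O(\ep^2)$ in $\cA_0$. For small $\ep$ this series has positive coefficients, so it is strictly increasing on $[0,1]$ and determines $|z|$. The components $zU_1(s)$ and $f(s)\sigma$ then determine $z$ and $\sigma$.
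\end{proof}

\begin{remark}
The restriction $m\geq2$ is necessary, since the tangent part of \eqref{eq:Jiang} forces a biharmonic curve to have constant curvature. For $c=1$, Formula \eqref{eq:Bochner} gives $|H|\leq1$ on compact biharmonic submanifolds, whereas in Theorem \ref{thm:main} the mean curvature can be as large as we please. For $c=0$ and $m=2$, it follows from \cite{W} that no open part of our surfaces lies in a finite-dimensional affine subspace (see also \cite{M3} for rotational surfaces in $\mathbb{R}^4$).
\end{remark}

By truncation, one obtains the following result in finite codimension.

\begin{corollary}\label{cor:finite}
Let $m\geq2$, $c\in\mathbb{R}$, $j\in\mathbb{N}$, and $h,R,\delta>0$. There exist an $m$-dimensional immersed submanifold of a finite-dimensional space form of curvature $c$, and a point $p$ on it, such that the closed intrinsic ball of radius $R$ centered at $p$ is compact, and on this ball
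$$
\big||H|-h\big|<\delta,\qquad|\bar\nabla^i\tau_2|<\delta,\qquad(\bar\nabla^i\tau_2)(p)=0,\quad\forall i\in\{0,\ldots,j\}.
$$
\end{corollary}

\begin{proof} Take $\phi$ as in Theorem \ref{thm:main} and $p=(0,\sigma)$. Let $\phi_l$ be obtained by deleting the coordinates with $k>l$ in \eqref{eq:ansatz} and, if $c\neq0$, projecting radially onto $N^\infty(c)$. Then $\phi_l$ takes values in a finite-dimensional totally geodesic submanifold and has the same $l$-jet as $\phi$ at $p$. Moreover, $\phi_l\to\phi$ with all derivatives on the closed ball of radius $2R$ of $g$ centered at $p$, which is compact. As $H$ and $\tau_2$ depend smoothly on the $4$-jet of the immersion, the restriction of $\phi_l$ to the interior of this ball has the required properties for large $l$.
\end{proof}

\section{Sharp Bochner type results}

Formula \eqref{eq:Bochner} and Theorem \ref{thm:wmp} give sufficient conditions for minimality. The freedom in the choice of $\omega$ allows us to show that they cannot be weakened at all.

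\begin{theorem}\label{thm:sharp}
Let $m\geq2$, let $\kappa$ and $\psi$ be positive continuous non-decreasing functions on $[0,\infty)$, and let $\mathcal{B}$ be the class of complete proper-biharmonic submanifolds $M^m$ of Hilbert space with bounded mean curvature and a base point. Then
\begin{enumerate}
\item some $M\in\mathcal{B}$ satisfies $\ricci\geq-\kappa(r)^2$ if and only if
$$
\int_0^\infty\frac{dr}{\kappa(r)}<\infty;
$$
\item some $M\in\mathcal{B}$ satisfies $\log\vol B_r\leq\psi(r)$ for all large $r$ if and only if
$$
\int_0^\infty\frac{r\,dr}{\psi(r)}<\infty.
$$
\end{enumerate}
\end{theorem}

\begin{proof} If the relevant integral diverges, Theorem \ref{thm:wmp} with $F=|H|^2$ and Formula \eqref{eq:Bochner} give $\sup|H|=0$. This proves that both conditions are necessary.

Assume now that $\int_0^\infty dr/\kappa<\infty$. We will find $M\in\mathcal{B}$ such that
\begin{equation}\label{eq:both}
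\ricci\geq-\kappa(r)^2\qquad\text{and}\qquad\log\vol B_r\leq r\kappa(r)\quad\text{for all large }r.
\end{equation}
Extend $\kappa$ by $\kappa(0)$ to negative arguments and set
$$
w(R)=\frac{\kappa(0)}{4}\int_{R-1}^R\frac{dy}{\kappa(y)},\qquad R\geq0.
$$
Then $w$ is integrable, $-1/4\leq w'\leq0$, and $\kappa(0)/(4\kappa)\leq w\leq1/4$. The solution of $R'=w(R)$, $R(0)=0$, is an increasing bijection $x\mapsto R(x)$ of $[0,\infty)$. The function $\omega(x)=w(R(x))$ is admissible, because
$$
\frac{\omega'}{\omega}=w'(R),\qquad\int_0^x\omega=R(x),\qquad\int_0^\infty\omega^2=\int_0^\infty w.
$$

Consider the proper-biharmonic disc in $E=N^\infty(0)$ constructed in Section $3$ from this $\omega$. We have $1/\omega(x)\leq C\kappa(R(x))$ and $x=\int_0^{R(x)}dy/w(y)\leq CR(x)\kappa(R(x))$. Lemma \ref{l:growth} gives $R(x)\leq Cr$ and then, for some $C_0\geq1$,
$$
K\geq-C_0\kappa(C_0r)^2,\qquad\log\vol B_r\leq C_0r\kappa(C_0r)+C_0.
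$$
Homotheties of $E$ preserve biharmonicity. After a homothety of ratio $2C_0$ we obtain a complete proper-biharmonic surface $\Sigma$, with bounded mean curvature, such that
$$
K\geq-\kappa(r)^2,\qquad\log\vol B_r\leq\frac12r\kappa(r)+C.
$$
The product $M=\Sigma\times\mathbb{R}^{m-2}\subset E\oplus\mathbb{R}^{m-2}$ belongs to $\mathcal{B}$. It satisfies \eqref{eq:both}, since $\kappa$ is non-decreasing and the flat factor adds only $O(\log r)$ to $\log\vol B_r$. This proves (1).

Finally, assume that $\int_0^\infty r\,dr/\psi<\infty$ and define $\kappa$ by
$$
\frac{1}{\kappa(r)}=2\int_{r/2}^\infty\frac{dy}{\psi(y)}.
$$
Then $\kappa$ is positive, continuous, and increasing, and $\int_0^\infty dr/\kappa=4\int_0^\infty y\,dy/\psi<\infty$. Restricting the integral to $[r/2,r]$ shows that $r\kappa(r)\leq\psi(r)$, and (2) follows from \eqref{eq:both}.
\end{proof}

\begin{remark}
For instance, $\mathcal{B}$ contains a submanifold with $\vol B_r\leq\exp(r^2\log^\alpha r)$ for large $r$ if and only if $\alpha>1$, and one with $\ricci\geq-(1+r)^\alpha$ if and only if $\alpha>2$.
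\end{remark}

In this last part we turn to pseudo-umbilical submanifolds, i.e., those with $A_H=|H|^2I$. By \cite{D}, a pseudo-umbilical biharmonic submanifold $M^m$ of a Euclidean space is minimal if $m\neq4$; for $m=4$ the case of codimension two is treated in \cite{M4}. Dimension four is special because there the pseudo-umbilical condition is exactly the vanishing of the stress-energy tensor $S_2=-(m^2/2)|H|^2I+2mA_H$ (see \cite{LMO}). We will see that a proper-biharmonic submanifold with $S_2=0$ is extremal for an integral inequality which holds in every codimension, finite or not.

For $k\geq0$, let $\Phi_k:\mathbb{S}^3\to\mathbb{R}^{(k+1)^2}$ be the standard eigenmap of degree $k$ (see \cite{dCW}). Thus $r^k\Phi_k$ is a harmonic polynomial map on $\mathbb{R}^4$, $|\Phi_k|=1$, and $\la d\Phi_k,d\Phi_k\ra=\frac13k(k+2)g_{\mathbb{S}^3}$. We denote by $d\sigma$ the invariant probability measure on $\mathbb{S}^3$.

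\begin{theorem}\label{thm:flat}
Let $\phi$ be a biharmonic isometric immersion of the flat open ball $B_R\subset\mathbb{R}^4$ in a real Hilbert space. Then $R|H(0)|\leq1$ and
\begin{equation}\label{eq:schwarz}
\int_{\mathbb{S}^3}|H(r\sigma)|^2d\sigma\geq\frac{|H(0)|^2}{1-r^2|H(0)|^2},\quad\forall r\in[0,R).
\end{equation}
Equality holds in both inequalities for $R=1$ and
\begin{equation}\label{eq:ball}
\phi(r\sigma)=\left(-\frac{r^2}{2},\ \Big(\Big(\frac{r^k}{k}-\frac{r^{k+2}}{k+2}\Big)\Phi_k(\sigma)\Big)_{k\geq1}\right),
\end{equation}
which is a pseudo-umbilical proper-biharmonic isometric immersion of $B_1$.
\end{theorem}

\begin{proof} Put $s=r^2$. Since $\Delta^2\phi=0$, expanding in spherical harmonics gives
$$
\phi(r\sigma)=\sum_{k\geq0}r^k\big(p_k(\sigma)+r^2q_k(\sigma)\big),\qquad H(r\sigma)=\sum_{k\geq0}(k+2)r^kq_k(\sigma),
$$
where $p_k$ and $q_k$ are vector-valued spherical harmonics of degree $k$. Let $\alpha_k$, $\gamma_k$, and $\delta_k$ be the integrals over $\mathbb{S}^3$ of $|p_k|^2$, $\la p_k,q_k\ra$, and $|q_k|^2$, so that $\gamma_k^2\leq\alpha_k\delta_k$. Parseval's identity, applied first to $H$ and then to $\phi$, shows that $\sum\delta_ks^k$ and $\sum\alpha_ks^k$ converge for $r<R$. Integrating the angular trace and the radial component of the induced metric over $\mathbb{S}^3$, one obtains
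\begin{align*}
\sum_{k\geq0}k(k+2)s^k(\alpha_k+2\gamma_ks+\delta_ks^2)&=3s,\\
\sum_{k\geq0}s^k\big(k^2\alpha_k+2k(k+2)\gamma_ks+(k+2)^2\delta_ks^2\big)&=s.
\end{align*}
The coefficient of $s$ gives $\alpha_1=1$. For $k\geq1$, the two coefficients of $s^{k+1}$ give
$$
\alpha_{k+1}=\delta_{k-1},\qquad k(k+2)\gamma_k=-(k+1)^2\delta_{k-1}.
$$
Set $e_k=(k+1)^2\alpha_{k+1}$. Then $e_0=1$, $e_1=4\delta_0=|H(0)|^2$, and $\gamma_k^2\leq\alpha_k\delta_k$ becomes $e_k^2\leq e_{k-1}e_{k+1}$. By induction, $e_k\geq|H(0)|^{2k}$ for all $k\geq1$. Since
$$
\int_{\mathbb{S}^3}|H(r\sigma)|^2d\sigma=\sum_{k\geq0}e_{k+1}s^k
$$
is finite for $r<R$, both inequalities follow.

Now consider the map \eqref{eq:ball}. Its defining series converges with all derivatives on compact subsets of $B_1$. Radial and angular derivatives are orthogonal, and
$$
|\phi_r|^2=s+(1-s)^2\sum_{k\geq1}s^{k-1}=1.
$$
The angular part of the induced metric is $g_{\mathbb{S}^3}$ multiplied by
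$$
\frac13\sum_{k\geq1}\Big(\frac{k+2}{k}s^k-2s^{k+1}+\frac{k}{k+2}s^{k+2}\Big)=s.
$$
Hence $\phi$ is isometric. With $\Phi_0=1$, we find $H=-\frac14\Delta\phi=-(r^k\Phi_k)_{k\geq0}$. This map is harmonic and $|H|^2=1/(1-s)$, so $\phi$ is proper-biharmonic and equality holds in both inequalities. Finally, the radial component and the angular factor of $A_H=-\la dH,d\phi\ra$ are
$$
(1-s)\sum_{k\geq1}ks^{k-1}=\frac{1}{1-s},\qquad\frac13\sum_{k\geq1}\big((k+2)s^k-ks^{k+1}\big)=\frac{s}{1-s},
$$
and its mixed components vanish. Therefore $A_H=|H|^2I$.
\end{proof}

\section*{Open problems}

In view of \cite{FHY,W}, Conjecture \ref{conj1} remains to be decided for $m\geq3$ and finite codimension at least two. By Theorem \ref{thm:main}, a proof would have to use the finiteness of the codimension. Theorem \ref{thm:flat} suggests a first test for such an argument.

\vspace{0.5cm}

\textit{Is every flat pseudo-umbilical biharmonic submanifold $M^4$ of a finite-dimensional Euclidean space minimal?}

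\vspace{0.5cm}

The pseudo-umbilical example \eqref{eq:ball} is not complete, which leads to a second question.

\vspace{0.5cm}

\textit{Does Hilbert space contain a complete proper-biharmonic submanifold $M^4$ with $S_2=0$?}

\begin{thebibliography}{99}

\bibitem{AM} K. Akutagawa and S. Maeta, \textit{Biharmonic properly immersed submanifolds in Euclidean spaces}, Geom. Dedicata 164 (2013), 351--355.

\bibitem{BMO} A. Balmu\c s, S. Montaldo, and C. Oniciuc, \textit{Classification results for biharmonic submanifolds in spheres}, Israel J. Math. 168 (2008), 201--220.

\bibitem{CMO} R. Caddeo, S. Montaldo, and C. Oniciuc, \textit{Biharmonic submanifolds in spheres}, Israel J. Math. 130 (2002), 109--123.

\bibitem{C} B.-Y. Chen, \textit{Some open problems and conjectures on submanifolds of finite type}, Soochow J. Math. 17 (1991), 169--188.

\bibitem{CI} B.-Y. Chen and S. Ishikawa, \textit{Biharmonic surfaces in pseudo-Euclidean spaces}, Mem. Fac. Sci. Kyushu Univ. Ser. A 45 (1991), 323--347.

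\bibitem{CNW} J. Chover, P. Ney, and S. Wainger, \textit{Functions of probability measures}, J. Analyse Math. 26 (1973), 255--302.

\bibitem{D} I. Dimitri\'c, \textit{Submanifolds of $E^m$ with harmonic mean curvature vector}, Bull. Inst. Math. Acad. Sinica 20 (1992), 53--65.

\bibitem{DDW} T. D. Dinh, N. T. Dung, and G. Wheeler, \textit{Liouville type results for super-$p$-biharmonic immersions and $p$-biharmonic submanifolds}, arXiv:2611.15212.

\bibitem{dCW} M. do Carmo and N. Wallach, \textit{Minimal immersions of spheres into spheres}, Ann. of Math. 93 (1971), 43--62.

\bibitem{FLO} D. Fetcu, E. Loubeau, and C. Oniciuc, \textit{Bochner-Simons formulas and the rigidity of biharmonic submanifolds}, J. Geom. Anal. 31 (2021), 1732--1755.

\bibitem{FHY} Y. Fu, M.-C. Hong, and D. Yang, \textit{Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.

\bibitem{G} A. Grigor'yan, \textit{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

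\bibitem{Hs} P. Hsu, \textit{Heat semigroup on a complete Riemannian manifold}, Ann. Probab. 17 (1989), 1248--1254.

\bibitem{J} G. Y. Jiang, \textit{$2$-harmonic maps and their first and second variational formulas}, Chinese Ann. Math. Ser. A 7 (1986), 389--402.

\bibitem{Jo} P. W. Jones, \textit{A complete bounded complex submanifold of $\mathbb{C}^3$}, Proc. Amer. Math. Soc. 76 (1979), 305--306.

\bibitem{LMO} E. Loubeau, S. Montaldo, and C. Oniciuc, \textit{The stress-energy tensor for biharmonic maps}, Math. Z. 259 (2008), 503--524.

\bibitem{L} Y. Luo, \textit{On biharmonic submanifolds in non-positively curved manifolds}, arXiv:1306.6069.

\bibitem{M1} S. Maeta, \textit{Biminimal properly immersed submanifolds in complete Riemannian manifolds of non-positive curvature}, arXiv:1208.0473.

\bibitem{M2} S. Maeta, \textit{Biharmonic maps from a complete Riemannian manifold into a non-positively curved manifold}, arXiv:1305.7065.

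\bibitem{M3} S. Maeta, \textit{Biharmonic rotational surfaces in the four-dimensional Euclidean space are minimal}, arXiv:2605.09587.

\bibitem{M4} S. Maeta, \textit{Four-dimensional pseudo-umbilical biharmonic submanifolds in six-dimensional Riemannian manifolds of constant sectional curvature}, arXiv:2609.17136.

\bibitem{N} N. Nadirashvili, \textit{Hadamard's and Calabi-Yau's conjectures on negatively curved and minimal surfaces}, Invent. Math. 126 (1996), 457--465.

\bibitem{OT} Y.-L. Ou and L. Tang, \textit{On the generalized Chen's conjecture on biharmonic submanifolds}, Michigan Math. J. 61 (2012), 531--542.

\bibitem{PRS} S. Pigola, M. Rigoli, and A. G. Setti, \textit{A remark on the maximum principle and stochastic completeness}, Proc. Amer. Math. Soc. 131 (2003), 1283--1288.

\bibitem{V} N. Th. Varopoulos, \textit{Potential theory and diffusion on Riemannian manifolds}, Conference on harmonic analysis in honor of Antoni Zygmund, Wadsworth, Belmont, 1983, 821--837.

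\bibitem{W} Z. Wang, \textit{Chen's conjecture for surfaces in Euclidean space}, arXiv:2612.43909.

\end{thebibliography}

\end{document}
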